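\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand\CA{{\mathscr A}}
\newcommand\CI{{\mathcal I}}
\newcommand\CM{{\mathcal M}}
\newcommand\BBC{{\mathbb C}}
\newcommand\ii{{\mathrm i}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Asphericity and its failure for arrangements of ideal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weyl arrangements are $K(\pi,1)$ by theorems of Fadell--Neuwirth,
Brieskorn and Deligne. Amend and R\"ohrle asserted the same for all
subarrangements of ideal type in the classical root systems, and for most
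of those in the exceptional ones. M\"ucksch recently found a counterexample
in type $D_4$, so the assertion cannot be proved as stated.

We verify the counterexample by a short explicit formula, and we give
elementary proofs of corrected statements, which cover all ideals in types
$A$, $B$, $C$ and $G_2$. In type $D_n$ the question reduces to $2^{n-2}$
ideals in each rank. We show that two of them give $K(\pi,1)$-arrangements
and that $2^{n-2}-n+1$ do not. The other $n-3$ are left open.
\end{abstract}

\maketitle

\section{Introduction and Results}

The complement of a complexified Coxeter arrangement is aspherical. Fadell
and Neuwirth \cite{FN} proved this in type $A$, Brieskorn \cite{Br} in many
further types, and Deligne \cite{Del} in general.

Amend and R\"ohrle investigated how far this extends to the subarrangements
of ideal type. Their two main theorems \cite[Thms.~1.3, 1.4]{AR} assert it
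for all ideals in the classical types and for most ideals in the exceptional
types. \emph{Both theorems are false as stated, so neither can be reproved
at full strength.} The basic counterexample is due to M\"ucksch
\cite[Prop.~5.5]{Mu}. Here we give short proofs both of the failure and of
corrected statements, and we decide the classical types up to one explicit
family.

Fix a reduced root system $\Phi$, possibly reducible, with simple roots
$\Pi$ and positive roots $\Phi^+$. We regard $\Pi$ as a system of linear
coordinates on a complex vector space $V$. Write $\beta\preceq\beta'$ if
$\beta'-\beta$ is a non-negative combination of simple roots. An
\emph{ideal} is a subset $\CI\subseteq\Phi^+$ that is closed upwards under
$\preceq$, and we put $\CI^c:=\Phi^+\setminus\CI$. A \emph{parabolic
subsystem} is the intersection of $\Phi$ with a linear subspace.

\begin{defn}[{\cite[\S 11]{ST}}]
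An ideal $\CI$ determines the \emph{arrangement of ideal type}
\[
\CA_\CI:=\{\ker\beta\mid\beta\in\CI^c\}.
\]
\end{defn}

Given $\alpha\in\Pi$, let $\Phi_0$ be the parabolic subsystem spanned by
$\Pi\setminus\{\alpha\}$. Then $\CI_0:=\CI\cap\Phi_0$ is an ideal for
$\Phi_0$. We use the following part of \cite[Cond.~1.10]{Ro}.

\begin{condition}\label{cond}
The plane spanned by any two distinct roots in $\CI^c\setminus\Phi_0$
contains a root of $\Phi_0$.
\end{condition}

Our first theorem is the corrected form of \cite[Thm.~1.3]{AR}. The
correction is that the condition is required at every step of the induction.

\begin{theorem}\label{thm:reduce}
Under Condition \ref{cond}, $\CA_\CI$ is $K(\pi,1)$ if and only if
$\CA_{\CI_0}$ is. Hence $\CA_\CI$ is $K(\pi,1)$ in the following cases:
\begin{itemize}
\item[(i)] $\Phi$ has type $A_n$, $B_n$, $C_n$ or $G_2$, and $\CI$ is
arbitrary;
\item[(ii)] $\Phi$ has any type, and a sequence of steps $\CI\mapsto\CI_0$,
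each satisfying Condition \ref{cond}, leads from $\CI$ to an empty ideal.
\end{itemize}
\end{theorem}

The second theorem is the obstruction. For $\Phi=\Psi$ it is M\"ucksch's
example, which contradicts \cite[Thm.~1.4]{AR}.

\begin{theorem}\label{thm:obstruct}
If $|\CI\cap\Psi|=2$ for some parabolic subsystem $\Psi$ of type $D_4$, then
$\CA_\CI$ is not $K(\pi,1)$.
\end{theorem}

Example \ref{ex:false} shows that this also refutes \cite[Thm.~1.3]{AR} and
the count for $E_6$ in \cite[Table~1]{AR}.

Among the classical types only $D_n$ remains. Its positive roots are
$e_i\pm e_j$ for $i<j$, and we single out the ideals
\[
\CI_s:=\{e_i+e_j\mid 1\le i<j\le s\},\qquad 1\le s\le n-1.
\]

\begin{theorem}\label{thm:D}
Let $\CI$ be an ideal in type $D_n$, where $n\ge4$.
\begin{itemize}
\item[(i)] Suppose $\CI$ contains one of $e_1\pm e_n$. Then $\CA_\CI$ is
$K(\pi,1)$ if and only if $\CA_{\CI_0}$ is, where $\alpha=e_1-e_2$ and
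$\Phi_0$ has type $D_{n-1}$ (with $D_3=A_3$).
\item[(ii)] If $\CI$ is $\CI_1=\varnothing$ or $\CI_{n-1}$, then $\CA_\CI$
is $K(\pi,1)$.
\item[(iii)] If $\CI$ contains neither of $e_1\pm e_n$ and is none of
$\CI_1,\dots,\CI_{n-1}$, then $\CA_\CI$ is not $K(\pi,1)$.
\end{itemize}
\end{theorem}

Exactly $2^{n-2}$ ideals contain neither of $e_1\pm e_n$. Table \ref{tab}
shows how they divide in small rank.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|ccccc}
\hline
$\Phi$ & $D_4$ & $D_5$ & $D_6$ & $D_7$ & $D_8$\\
\hline\hline
$K(\pi,1)$ by (ii) & 2 & 2 & 2 & 2 & 2\\
not $K(\pi,1)$ by (iii) & 1 & 4 & 11 & 26 & 57\\
undecided & 1 & 2 & 3 & 4 & 5\\
\hline
\end{tabular}
\smallskip
\caption{Ideals containing neither of $e_1\pm e_n$.}\label{tab}
\end{table}

We have not been able to settle the last row, and the argument of \cite{AR}
does not settle it either (Remark \ref{rem:gap}). An answer to the following
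question would complete the classification in the classical types.

\begin{problem}
In type $D_n$, is $\CA_{\CI_s}$ a $K(\pi,1)$-arrangement for
$2\le s\le n-2$?
\end{problem}

\begin{remark}
(i). The equivalence in Theorem \ref{thm:reduce} appears in \cite[\S 3]{AR},
as do its applications to types $A$, $B$, $C$ and to $\CI_{n-1}$. There it
rests on a modular element found in \cite{Ro} and on Terao's fibration
theorem \cite{Ter}. We write the same bundle down directly, in the manner of
\cite{FN}. Part (i) of that theorem also follows from supersolvability
\cite{Hul}. For the Weyl arrangement of type $D_n$ we use Brieskorn's map
\cite{Br} (see \cite{ADR} for related fibrations). An explicit
trivialization replaces the projective closure and Thom's isotopy lemma used
in \cite[\S 4]{AR}.

(ii). Theorem \ref{thm:obstruct} is M\"ucksch's result up to localization,
and our proof has the strategy of \cite{Mu}: a large free abelian group is
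pushed off a restriction and detected by winding numbers. The obstruction by
abelian subgroups goes back to Falk and Randell \cite{FR}, the use of torus
skeleta to Hattori \cite{Hat}, and a non-aspherical restriction of this
arrangement was found in \cite{AMR}. What we add is the formula
\eqref{eq:u}. It makes the braid monodromy presentation, the inspection of a
real picture and the analysis of meridians in \cite{Mu} unnecessary.

(iii). We know of no earlier statement of Theorem \ref{thm:D}(iii). Some of
the ideals it covers were shown in \cite[\S 3]{AMR} to have non-aspherical
restrictions. A separate note on the errors in \cite{AR} and \cite{AMR} is
announced in \cite{Mu}. We have not seen it, and it may overlap with our
corrections.
\end{remark}

Our notation for root systems is that of \cite{Bou}. Background on
arrangements can be found in \cite{OT}.

\section{Preliminaries}

\subsection{Hyperplane arrangements}
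An \emph{arrangement} $\CA$ is a finite set of linear hyperplanes in $V$.
Its complement $\CM(\CA)$ is a connected open subset of $V$. For a subspace
$X\subseteq V$, the \emph{localization} $\CA_X$ consists of the members of
$\CA$ that contain $X$.

\subsection{$K(\pi,1)$-arrangements}
We say that $\CA$ is $K(\pi,1)$ if $\CM(\CA)$ is aspherical, that is, if
$\pi_k(\CM(\CA))=0$ for all $k\ge2$. A non-compact connected surface is
aspherical. By the exact homotopy sequence, $\CA$ is therefore $K(\pi,1)$
whenever $\CM(\CA)$ is a fiber bundle over an aspherical base whose fiber is
a surface without compact components.

The next observation is Oka's, see \cite[Lem.~1.1]{Pa}.

\begin{lemma}\label{lem:local}
If $\CA$ is $K(\pi,1)$, then so is every localization $\CA_X$.
\end{lemma}

\begin{proof}
Choose a point $v\in X$ and an open ball $B$ about $v$ that meets no member
of $\CA\setminus\CA_X$. Then
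$B\cap\CM(\CA_X)\subseteq\CM(\CA)\subseteq\CM(\CA_X)$. Radial contraction
towards $v$ shows that the composite inclusion is a homotopy equivalence. So
$\pi_k(\CM(\CA))$ maps onto $\pi_k(\CM(\CA_X))$.
\end{proof}

All of our bundles are trivialized by one standard device.

\begin{lemma}\label{lem:move}
Let $a\in\BBC^m$ have distinct coordinates. There are a neighborhood $U$ of
$a$, a homeomorphism $(z,t)\mapsto(z,\varphi_z(t))$ of $U\times\BBC$, and
continuous functions $q_1,\dots,q_m$ on $U\times\BBC$ such that
\[
\varphi_z(t)-z_i=q_i(z,t)\,(t-a_i)
\quad\text{and}\quad |q_i-1|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Take Lipschitz functions $\chi_i\colon\BBC\to[0,1]$ with
$\chi_i=\delta_{ij}$ near $a_j$, and set
\[
\varphi_z(t):=t+\sum_i\chi_i(t)(z_i-a_i).
\]
For $z$ near $a$, the map $\varphi_z-\mathrm{id}$ has Lipschitz constant at
most $\frac12$. By the contraction principle, $\varphi_z$ is bijective and
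$\varphi_z^{-1}(t)$ is continuous in $(z,t)$. Since $\varphi_z(a_i)=z_i$,
the quotient $q_i=(\varphi_z(t)-z_i)/(t-a_i)$ differs from $1$ by at most
$\frac12$. It equals $1$ for $t$ near $a_i$, so it extends continuously to
$t=a_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:reduce}}

Put $F:=\CI^c\setminus\Phi_0$. We first check that the roots supplied by
Condition \ref{cond} define hyperplanes of $\CA_{\CI_0}$.

\begin{lemma}\label{lem:gamma}
Let $\beta\ne\beta'$ in $F$ span the plane $P$. If
$\gamma\in\Phi_0\cap\Phi^+$ lies in $P$, then $\gamma\notin\CI$.
\end{lemma}

\begin{proof}
Consider the two simple roots of the positive system $\Phi^+\cap P$. Their
$\alpha$-coefficients are non-negative and not both zero. As $\gamma$ is a
non-negative combination of them with $\alpha$-coefficient zero, it is one
of the two. At least one of $\beta,\beta'$ differs from the other simple
root, and so lies above $\gamma$. Since $\beta,\beta'\notin\CI$, we get
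$\gamma\notin\CI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
Write the points of $V$ as $(v,t)$, where $t$ is the coordinate $\alpha$.
For $\beta\in F$, the hyperplane $\ker\beta$ is the graph $t=z_\beta(v)$ of
a linear form. Thus
\[
\CM(\CA_\CI)=\{(v,t)\mid v\in\CM(\CA_{\CI_0}),\
t\ne z_\beta(v)\text{ for all }\beta\in F\}.
\]
For $\beta\ne\beta'$, the form $z_\beta-z_{\beta'}$ is non-zero, lies in the
span of $\beta$ and $\beta'$, and does not involve $t$. By Condition
\ref{cond} and Lemma \ref{lem:gamma}, it is a multiple of a root in
$\Phi_0\cap\CI^c$. Hence the points $z_\beta(v)$ are distinct for every
$v\in\CM(\CA_{\CI_0})$.

Lemma \ref{lem:move} now shows that $(v,t)\mapsto v$ is a fiber bundle over
$\CM(\CA_{\CI_0})$, with fiber $\BBC$ minus $|F|$ points. So the total space
is aspherical if the base is. The converse holds because
$t=1+\sum_\beta|z_\beta(v)|$ defines a section.

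(i). In types $A_n$, $B_n$ and $C_n$ with $n\ge3$, take $\alpha=e_1-e_2$.
Eliminating $e_1$ from two roots of $F$ leaves a multiple of some $e_j-e_k$
in type $A_n$, and of some $e_j\pm e_k$ or $e_j$ in the other two types.
Each of these is proportional to a root of $\Phi_0$, so Condition \ref{cond}
holds. In rank at most $2$ it holds trivially. Induction on the rank,
starting from a point in rank $0$, gives (i).

(ii). An empty ideal defines a Weyl arrangement, and every Weyl arrangement
is $K(\pi,1)$ by \cite{Del}. Apply the equivalence at each step.
\end{proof}

This is our only use of Deligne's theorem. Theorems \ref{thm:reduce}(i),
\ref{thm:obstruct} and \ref{thm:D} do not depend on it.

\section{Proof of Theorem \ref{thm:obstruct}}

Let $x_0,x_1,x_2,x_3$ be the simple roots of $\Psi\cap\Phi^+$, with $x_0$ at
the branch node. The only ideal of this positive system with two elements
consists of $x_0+x_1+x_2+x_3$ and $2x_0+x_1+x_2+x_3$, so this is
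$\CI\cap\Psi$. Localize $\CA_\CI$ at the common kernel of the $x_j$. The
resulting complement is the product of a vector space with
\[
M:=\Bigl\{x\in\BBC^4\Bigm|
x_0\prod_{j=1}^3x_j\,(x_0+x_j)\,(x_0+x_j+x_{j+1})\ne0\Bigr\}.
\]
Here and below the indices $1,2,3$ are read cyclically. By Lemma
\ref{lem:local}, the theorem follows from the next lemma.

\begin{lemma}
The space $M$ is not aspherical.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\BBC$ be the circle with diameter $[-\frac15,1]$. It winds
once around $0$. Let
\[
K:=\{t\in\Gamma^3\mid t_j=1\text{ for some }j\}
\]
be the $2$-skeleton of the torus $\Gamma^3$. On $K$ we have $0<|t_j|\le1$,
and $\sigma:=t_1+t_2+t_3$ has real part at least $\frac35$. So the functions
$w_j:=t_j/\sigma$ satisfy $0<|w_j|<2$ and $w_1+w_2+w_3=1$. Define
\begin{equation}\label{eq:u}
u_1:=1,\qquad u_2:=-e^{\pi\ii w_1},\qquad u_3:=e^{\pi\ii(w_1+w_2)}.
\end{equation}
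Then $u_{j+1}=-e^{\pi\ii w_j}u_j$ for all three values of $j$, whence
\[
u_j+u_{j+1}=t_j\cdot\frac{u_j}{\sigma}\cdot\frac{1-e^{\pi\ii w_j}}{w_j}.
\]
The function $(1-e^{\pi\ii w})/w$ is holomorphic and zero-free on the disc
$|w|<2$. So the last two factors have continuous logarithms on $K$.
Therefore $u_j+u_{j+1}$ is a map $K\to\BBC^*$ homotopic to $t_j$.

As $K$ is compact, there is an $\varepsilon>0$ smaller than all values of
$|u_j|$ and $|u_j+u_{j+1}|$. We obtain maps
\[
K\times S^1\times S^1\xrightarrow{\ g\ }M\xrightarrow{\ h\ }(\BBC^*)^5
\]
by setting
\begin{align*}
g(t,\lambda,\mu)&:=(\varepsilon\mu,\ \lambda u_1,\ \lambda u_2,\ \lambda u_3),\\
h(x)&:=(x_0+x_1+x_2,\ x_0+x_2+x_3,\ x_0+x_3+x_1,\ x_1,\ x_0).
\end{align*}
By the choice of $\varepsilon$ and the previous paragraph, $h\circ g$ is
homotopic to the map $(\lambda t_1,\lambda t_2,\lambda t_3,\lambda,\mu)$. It
thus induces an isomorphism of fundamental groups.

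Suppose that $M$ is aspherical. The torus $T:=\Gamma^3\times S^1\times S^1$
arises from the domain of $g$ by attaching cells of dimension at least $3$,
so $g$ extends to a map $G\colon T\to M$. Then $h\circ G$ is a map of
aspherical spaces that induces an isomorphism on $\pi_1$, hence a homotopy
equivalence. In particular, $h^*$ is injective on $H^5((\BBC^*)^5;\BBC)$.
But the holomorphic $5$-form $\bigwedge_k dz_k/z_k$ represents a non-zero
class in this group, and its pullback under $h$ is zero because
$\dim_\BBC M=4$. This is a contradiction.
\end{proof}

\begin{example}\label{ex:false}
(a). In type $D_5$ let $\alpha=e_1-e_2$, so that $\Phi_0$ has type $D_4$.
Let $\CI^c$ consist of $\alpha$ and the ten positive roots of $\Phi_0$ of
height at most $3$. Then $\CI^c\setminus\Phi_0=\{\alpha\}$, so the whole of
\cite[Cond.~1.10]{Ro} holds, and neither of $e_1\pm e_5$ lies in $\CI^c$.
Yet $\CA_\CI$ is not $K(\pi,1)$, by Theorem \ref{thm:obstruct} with
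$\Psi=\Phi_0$. This contradicts both the first assertion and part (ii) of
\cite[Thm.~1.3]{AR}.

(b). In type $E_6$, let $m$ be the branch node, with neighbors $a,b,c$, and
let $a'$ and $b'$ be the remaining simple roots, adjacent to $a$ and $b$.
The set
\[
P_a:=\{a',\ a'+a,\ a'+a+m,\ a'+a+m+b,\ a'+a+m+c\}
\]
has $7$ downward closed subsets, and so has its mirror image $P_b$. Let
$\CI^c$ be the union of one such subset of each with the $10$, $11$ or $12$
lowest positive roots in the span of $m,a,b,c$. Then $\CI$ is an ideal.

Theorem \ref{thm:obstruct} applies to the $49$ choices with $10$ roots,
taking $\Psi$ spanned by $m,a,b,c$. It also applies if
$P_a\subseteq\CI^c$, taking $\Psi$ spanned by $m,a+a',b,c$, and likewise if
$P_b\subseteq\CI^c$. This gives $2\cdot13$ further ideals. So at least $75$
of the $833$ arrangements of ideal type in $E_6$ are not $K(\pi,1)$, whereas
\cite[Table~1]{AR} allows at most $62$.
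\end{example}

\section{Proof of Theorem \ref{thm:D}}

We begin with the empty ideal. Write $y_i$ for the coordinate $e_i$ on
$V=\BBC^n$, and consider Brieskorn's map
\[
f(y):=(y_n^2-y_1^2,\ \dots,\ y_n^2-y_{n-1}^2,\ 0).
\]

\begin{lemma}[\cite{Br}]\label{lem:Dn}
The Weyl arrangement of type $D_n$ is $K(\pi,1)$.
\end{lemma}

\begin{proof}
Its complement is $f^{-1}(Z)$, where $Z$ is the set of $z\in\BBC^n$ with
distinct coordinates and $z_n=0$. The space $Z$ is the complement of the
Weyl arrangement of type $A_{n-1}$, so it is aspherical by Theorem
\ref{thm:reduce}(i). Putting $t=y_n^2$ identifies the fiber over $z$ with
\[
C_z:=\{(t,y)\in\BBC^{n+1}\mid y_i^2=t-z_i\text{ for }1\le i\le n\}.
\]
At any point of $C_z$ at most one $y_i$ vanishes. If one does, it is a local
coordinate on $C_z$, and otherwise $t$ is. So $C_z$ is a smooth affine
curve, and has no compact component.

Fix $a\in Z$ and apply Lemma \ref{lem:move}. With the principal branch of
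the square root,
\[
(t,y)\longmapsto
\bigl(\varphi_z(t),\ y_1\sqrt{q_1(z,t)},\ \dots,\ y_n\sqrt{q_n(z,t)}\bigr)
\]
maps $C_a$ to $C_z$ for $z\in U\cap Z$. It is inverted by applying
$\varphi_z^{-1}$ and dividing by the same square roots. Both maps are
jointly continuous in $z$ and the point, so they trivialize $f$ over
$U\cap Z$. Thus $f^{-1}(Z)\to Z$ is a fiber bundle, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i). For $1<j<n$ the root $e_1+e_j$ lies above both $e_1\pm e_n$, so it
belongs to $\CI$. Hence there is no $j$ for which both $e_1\pm e_j$ lie in
$\CI^c$. Any two distinct roots of $\CI^c\setminus\Phi_0$ therefore differ
by a root $\pm e_j\pm e_k$ of $\Phi_0$, and Theorem \ref{thm:reduce}
applies.

(ii). The case $\CI_1$ is Lemma \ref{lem:Dn}. For $\CI=\CI_{n-1}$ take
$\alpha=e_{n-1}+e_n$, so that $\Phi_0$ has type $A_{n-1}$. The set
$\CI^c\setminus\Phi_0$ consists of the roots $e_i+e_n$, whose differences
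lie in $\Phi_0$. Now use Theorem \ref{thm:reduce}.

(iii). Every positive root $e_i-e_j$ lies below $e_1-e_n$, and every
$e_i+e_n$ lies below $e_1+e_n$. So the ideals containing neither of
$e_1\pm e_n$ are those contained in $\CI_{n-1}$. For roots of $\CI_{n-1}$,
written with $i<j$ and $k<l$, we have
\[
e_i+e_j\preceq e_k+e_l\iff k\le i\text{ and }l\le j.
\]
Let $s\ge1$ be least with $\CI\subseteq\CI_s$. Since $\CI\ne\CI_s$, we have
$s\ge3$, and $\CI$ omits the least element $e_{s-1}+e_s$ of $\CI_s$. By the
minimality of $s$, the ideal $\CI$ contains some $e_i+e_s$, and hence both
$e_1+e_s$ and $e_1+e_{s-1}$. The roots in the span of $e_1,e_{s-1},e_s,e_n$
form a parabolic subsystem $\Psi$ of type $D_4$, and
\[
\CI\cap\Psi=\{e_1+e_{s-1},\ e_1+e_s\}.
\]
Theorem \ref{thm:obstruct} completes the proof.
\end{proof}

To obtain Table \ref{tab}, record for each $i$ the number of $j>i$ with
$e_i+e_j\in\CI$. This identifies the ideals contained in $\CI_{n-1}$ with
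the partitions into distinct parts of size at most $n-2$, and there are
$2^{n-2}$ of these.

\begin{remark}\label{rem:gap}
The proof in \cite[\S 4]{AR} asserts that $f$ is still a fiber bundle on
$\CM(\CA_\CI)$ for certain non-empty ideals $\CI\subseteq\CI_{n-1}$. This
fails for every non-empty ideal in $\CI_{n-1}$. Projection to the $t$-line
shows that the fiber over a point of $Z$ has Euler characteristic
\[
2^n(1-n)+n\,2^{n-1}=2^{n-1}(2-n).
\]
Now let $z_1=z_2$ be the only coincidence among the coordinates of $z$. As
$e_1+e_2\in\CI$ and $e_1-e_2\notin\CI$, the fiber over $z$ is the part of
$C_z$ where $y_1=-y_2\ne0$. Its Euler characteristic is
\[
2^{n-1}(2-n)+(n-2)\,2^{n-2}=2^{n-2}(2-n).
\]
So the two fibers are not homotopy equivalent.
\end{remark}

\end{document}
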